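\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\F}_p}
\newcommand{\Sig}{\mathfrak{S}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\fl}{\mathrm{fl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
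\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\rank}{rank}

\title[Oort groups for abelian varieties]{The classification of Oort groups for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $G$ be a finite group. We show that all actions of $G$ on abelian varieties over algebraically closed fields of characteristic $p$ lift to characteristic $0$ if and only if $g^p$ is conjugate to $g$ or $g^{-1}$ for every $g\in G$. In that case an action lifts to $W(k)[\sqrt{-p}]$ together with any invariant polarisation. We also determine the abelian groups all of whose actions on separably polarised abelian varieties lift. In particular, automorphisms of order $p$ of principally polarised abelian varieties always lift, while those of order $p^2$ need not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

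Both curves and abelian varieties in characteristic $p$ can be lifted to characteristic $0$, and a classical problem asks how much of their symmetry can be lifted with them \cite{Oor87}. For curves this question has been studied intensively. Oort conjectured that actions of cyclic groups always lift. This was proved by Sekiguchi, Oort and Suwa \cite{SOS89} when $p^2$ does not divide the order, and by Obus--Wewers \cite{OW14} and Pop \cite{Pop14} in general. Chinburg, Guralnick and Harbater \cite{CGH08} call a finite group an \emph{Oort group} if all of its actions on curves lift, and they proposed a classification of such groups. See \cite{KR26, SOC26} for recent work on their conjecture.

For abelian varieties, already the case of the trivial group is a substantial theorem, due to Mumford \cite{Mum69} and Norman--Oort \cite{NO80}. The difficulty is that a formal lift is algebraic only if some polarisation lifts too, and all polarisations may be inseparable. Some actions are known not to lift \cite{CCO14}. As far as we know, however, the groups whose actions always lift had not been determined, even among cyclic groups.

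In this paper we determine them in every odd characteristic. We fix a prime $p>2$, and $k$ denotes an algebraically closed field of characteristic $p$. Groups act on abelian varieties by group automorphisms, not necessarily faithfully. A \emph{lift} means a lift to a complete discrete valuation ring of characteristic $0$ with residue field $k$.

\begin{mainthm}[Theorem~\ref{thm:tame}, Proposition~\ref{prop:Lie}, Theorem~\ref{thm:wild}]\label{thm:A}
For a finite group $G$, the following are equivalent.
\begin{enumerate}
\item For every $k$, every abelian variety over $k$ with an action of $G$ lifts together with the action.
\item For every $k$, every abelian variety over $k$ with an action of $G$ and an invariant polarisation lifts to $W(k)[\sqrt{-p}]$ together with both.
\item For every $g\in G$, the element $g^p$ is conjugate to $g$ or to $g^{-1}$.
\end{enumerate}
\end{mainthm}

Note that (3) forces $|G|$ to be prime to $p$. It holds when $p\equiv\pm1$ modulo the exponent of $G$, and for the symmetric group $S_n$ when $n<p$.

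The answer is different if the action is required to preserve a \emph{separable} polarisation, i.e., one of degree prime to $p$.

\begin{mainthm}[Theorems~\ref{thm:tame} and \ref{thm:orderp}, Propositions~\ref{prop:p2} and \ref{prop:pm}]\label{thm:B}
Let $G$ be a finite abelian group, and fix $k$. The following are equivalent.
\begin{enumerate}
\item Every separably polarised abelian variety over $k$ with an action of $G$ lifts together with the action and the polarisation.
\item Either $|G|$ is prime to $p$, or $G\cong\Z/p\times H$ where $p\equiv\pm1$ modulo the exponent of $H$.
\end{enumerate}
If $p^2$ divides $|G|$, then (1) fails already for principal polarisations.
\end{mainthm}

For cyclic groups we obtain the following answer to the analogue of Oort's conjecture.

\begin{maincor}
All actions of $\Z/n$ on abelian varieties in characteristic $p$ lift if and only if $p\equiv\pm1\pmod n$. All actions of $\Z/n$ on separably polarised abelian varieties lift if and only if either $p\nmid n$, or $n=pm$ with $p\equiv\pm1\pmod m$. In particular, every automorphism of prime order of a principally polarised abelian variety lifts.
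\end{maincor}

We do not treat $p=2$, nor non-abelian groups of order divisible by $p$ in the setting of Theorem~\ref{thm:B}. When $p$ divides $|G|$, our counterexamples for Theorem~\ref{thm:A}(1) are defined over transcendental extensions of $\F_p$, and we do not know whether they always exist over $\Fbar$.

The closest earlier results are as follows. For the trivial group, Theorem~\ref{thm:A} is contained in \cite{Mum69, NO80} together with the work of Norman \cite{Nor81}, who constructed explicit lifts over slightly ramified rings using displays. Our \S\ref{sec:tame} is an equivariant construction in the same spirit. The case $p\nmid|G|$ of Theorem~\ref{thm:B} is standard, as the deformation space is smooth. Lifting with an action of a maximal order is studied by Yu \cite{Yu02}, and is closely related to the topological flatness of local models \cite{Gor01, PR05, Smi11}. The order $\Z_p[G]$ is not maximal when $p$ divides $|G|$. In the negative direction, Oort \cite{Oor92} used the families of Moret-Bailly \cite{MB81} to show that CM lifts need not exist (see also \cite{LO22}), and our counting arguments develop this idea. The obstruction in \S\ref{subsec:Lie} is the Lie type obstruction of Chai, Conrad and Oort \cite{CCO14}, who give an example for $\Z[\zeta_5]$.

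We now indicate the proofs. To construct lifts we use Kisin's classification of $p$-divisible groups \cite{Kis06}. We keep the Dieudonn\'e module, the action and the polarisation constant, and deform only the Verschiebung. Condition (3) of Theorem~\ref{thm:A} allows us to match the orthogonal summands of the Dieudonn\'e module in pairs, and each pair is lifted by an explicit $2\times2$ matrix. When $p$ divides $|G|$, we use a congruence between the trivial representation and another irreducible representation. It produces a family of mutually isogenous abelian varieties with $G$-action which has more parameters than can come from characteristic $0$.

In \S\ref{sec:setting} we reduce the construction of lifts to linear algebra. Theorem~\ref{thm:A} is proved in \S\ref{sec:tame} and \S\ref{sec:obstr}. The two directions of Theorem~\ref{thm:B} are proved in \S\ref{sec:orderp} and \S\ref{sec:counter}.

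\section{Settings, review, and a lifting criterion}\label{sec:setting}

\subsection{Conventions}\label{subsec:conv}
We set $W=W(k)$ and $K=W[1/p]$, with Frobenius $\vphi$ and valuation $v$ normalised by $v(p)=1$. For representations $Z,Z'$ of $G$ in characteristic $0$ we write $\langle Z,Z'\rangle=\dim\Hom_G(Z,Z')$.

Any action of $G$ on an abelian scheme over a field or a discrete valuation ring preserves some polarisation, as one sees by summing over $G$. In particular, (2) implies (1) in Theorem~\ref{thm:A}.

For an abelian variety $A$ over $k$, let $t(A)$ be the least transcendence degree over $\F_p$ of an algebraically closed subfield of $k$ over which $A$ is defined. Recall that an extension of algebraically closed fields creates no new homomorphisms between abelian varieties, and no new abelian subvarieties. So $t(A)$ is also the transcendence degree of the moduli point of $A$, equipped with any polarisation and any endomorphisms.

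Let $D$ be the contravariant Dieudonn\'e module of $A[p^\infty]$, and put $N=D[1/p]$ and $L=VD$. A polarisation of $A$ gives a non-degenerate alternating form $\psi$ on $N$ with $\psi(Fx,y)=\vphi\,\psi(x,Vy)$. Hence
\begin{equation}\label{eqn:V}
V:(D,\psi)\longrightarrow(L,p^{-1}\psi)\quad\text{is a $\vphi^{-1}$-semilinear isometry.}
\end{equation}
If the polarisation is separable, then $\psi$ is perfect on $D$.

\subsection{Review: Breuil--Kisin modules}
Let $\Sig=W[[u]]$ with $\vphi(u)=u^p$. For an integer $e\geqslant1$ put
\[E=u^e+p,\qquad \cO=\Sig/(E).\]
We use the following theorem; see \cite[Theorem~2.2.7]{Kis06}, \cite[Theorem~1.4.2]{Kis10} and \cite{Lau14}.

\begin{thm}\label{thm:Kisin}
The category of $p$-divisible groups over $\cO$ is anti-equivalent to the category of finite free $\Sig$-modules $\gM$ with a linear map $\Phi:\vphi^*\gM\to\gM$ whose cokernel is killed by $E$. The Dieudonn\'e module of the special fibre is naturally $\vphi^*(\gM/u\gM)$, with $F$ induced by $\Phi$. Both statements are compatible with duality, where the dual of $(\gM,\Phi)$ is $\gM^*$ with the transpose of $E\Phi^{-1}$.
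\end{thm}

\subsection{Lifting maps}
For a $W$-module $M$ we write $M_\Sig=M\otimes_W\Sig$.

\begin{defn}\label{def:triple}
A \emph{triple} $(D,L,\psi)$ consists of a finite free $W$-module $D$, a submodule $L$ with $pD\subseteq L\subseteq D$, and a non-degenerate symmetric or alternating form $\psi$ on $N=D[1/p]$. It is \emph{graded} if $\psi$ is alternating and we are given a decomposition $N=N^+\oplus N^-$ into totally isotropic subspaces which splits both $D$ and $L$. For graded triples, all bases are taken to be homogeneous, and all maps and decompositions respect the grading.

A \emph{lifting map} for a triple is an $\Sig[1/p]$-linear endomorphism $h$ of $N_\Sig$ such that
\begin{enumerate}
\item[(a)] $h$ is the identity modulo $u$;
\item[(b)] $ED_\Sig\subseteq h(L_\Sig)\subseteq D_\Sig$;
\item[(c)] $\psi(hx,hy)=p^{-1}E\,\psi(x,y)$ for all $x,y$.
\end{enumerate}
\end{defn}

Let $D^\vee\subset N$ be the dual of $D$ for $\psi$, and let $L^\sharp\subset N$ be the dual of $L$ for $p^{-1}\psi$. Then $pD^\vee\subseteq L^\sharp\subseteq D^\vee$. By (c), the dual of $h(L_\Sig)$ for $\psi$ is $E^{-1}h(L^\sharp_\Sig)$. So, given (c), condition (b) is equivalent to
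\begin{equation}\label{eqn:dual}
ED^\vee_\Sig\subseteq h(L^\sharp_\Sig)\subseteq D^\vee_\Sig .
\end{equation}

\begin{prop}\label{prop:criterion}
Let $A$ be an abelian variety over $k$ with an action of $G$ and an invariant polarisation $\lambda$. If the associated triple has a $G$-equivariant lifting map, then $A$ lifts to $\cO$ together with the action and $\lambda$.
\end{prop}

\begin{proof}
Put $\gM=L_\Sig$, and identify $\vphi^*\gM$ with $D_\Sig$ by linearising $V^{-1}:L\to D$. By (b), the map $\Phi=Eh^{-1}$ sends $D_\Sig$ to $L_\Sig$ with cokernel killed by $E$. By (a), we have $\Phi(1\otimes x)\equiv pV^{-1}x=Fx$ modulo $u$ for $x\in L$. So $\vphi^*(\gM/u\gM)\cong D$ as Dieudonn\'e modules, and Theorem~\ref{thm:Kisin} gives a lift of $A[p^\infty]$. The action of $G$ on $L_\Sig$ commutes with $\Phi$, so it lifts as well.

We have $VD^*=pL^*$, and the dual of $(\gM,\Phi)$ is obtained by applying the same construction to $D^*$ and $h'=p^{-1}E\,(h^*)^{-1}$. Condition (c) says that the map $D^*\to D$ induced by $\lambda$ intertwines $h'$ and $h$. Hence $\lambda$ lifts too. The Serre--Tate theorem \cite{Kat81} now gives a polarised formal abelian scheme with $G$-action, which is algebraic by Grothendieck's existence theorem.
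\end{proof}

\subsection{Isotypic components}\label{subsec:isotypic}
Let $H$ be a finite group of order prime to $p$. Each irreducible character $\theta$ of $H$ is afforded by a $W[H]$-lattice $T_\theta$ with simple reduction. We write $\ol\theta$ for the dual character, and consider the condition
\begin{equation}\label{eqn:star}
g^p\text{ is conjugate to }g\text{ or }g^{-1}\text{ for every }g\in H.
\end{equation}

\begin{lem}\label{lem:characters}
Condition \eqref{eqn:star} holds if and only if $\vphi\circ\theta\in\{\theta,\ol\theta\}$ for every $\theta$.
\end{lem}

\begin{proof}
We have $\vphi(\theta(g))=\theta(g^p)$. The functions $\theta+\ol\theta$ span the class functions invariant under inversion. So \eqref{eqn:star} holds if and only if each $\theta+\ol\theta$ is fixed by $\vphi$.
\end{proof}

Suppose that $H$ acts on a polarised abelian variety with triple $(D,L,\psi)$. Write $D=\bigoplus T_\theta\otimes D_\theta$, and similarly for $L$. If $\theta=\ol\theta$, then $T_\theta$ carries a perfect invariant form which is symmetric or alternating, so $D_{[\theta]}:=D_\theta$ underlies a triple. If $\theta\ne\ol\theta$, then $D_{[\theta]}:=D_\theta\oplus D_{\ol\theta}$ underlies a graded triple. An $H$-equivariant lifting map for $D$ is the same as a lifting map for each $D_{[\theta]}$.

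The \emph{levels} of a form on a lattice are the valuations of the elementary divisors of its Gram matrix, counted with multiplicity. We call a triple \emph{balanced} if $(D,\psi)$ and $(L,p^{-1}\psi)$ have the same levels.

\begin{lem}\label{lem:balanced}
If \eqref{eqn:star} holds, or if the polarisation is separable, then each $D_{[\theta]}$ is balanced.
\end{lem}

\begin{proof}
In the separable case all levels are $0$. Under \eqref{eqn:star}, Lemma~\ref{lem:characters} shows that $V$ preserves the sum of the $\theta$- and $\ol\theta$-isotypic parts of $N$, and we apply \eqref{eqn:V}.
\end{proof}

\section{Lifting actions of order prime to $p$}\label{sec:tame}

\subsection{A normal form}

\begin{lem}\label{lem:normal}
Every triple is an orthogonal sum of triples of the following types:
\begin{enumerate}
\item[(P)] $L=D$, and $\psi$ is a power of $p$ times a perfect form on $D$;
\item[(Q)] $L=pD$, and $\psi$ is a power of $p$ times a perfect form on $D$;
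\item[(R)] $D=Wx\oplus Wy$ and $L=Wx\oplus Wpy$, with $x$ and $y$ isotropic.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a basis $(x_i)$ of $D$ and $a_i\in\{0,1\}$ such that $(p^{a_i}x_i)$ is a basis of $L$. For $i\ne l$, a substitution $x_l\mapsto x_l+cx_i$ with $c\in K$ and $v(c)\geqslant(a_i-a_l)/2$ gives another such basis, because $v(c)$ is an integer. We call such a substitution admissible.

Put $\psi_{ij}=\psi(x_i,x_j)$ and $m_{ij}=v(\psi_{ij})+(a_i+a_j)/2$, and let $m$ be the least of the $m_{ij}$. If some $m_{ii}$ equals $m$, let $I=\{i\}$. Otherwise let $I=\{i,j\}$ with $m_{ij}=m$. Over $K(\sqrt p)$, the Gram matrix of the vectors $p^{a_l/2}x_l$ is $p^m$ times an integral matrix whose $I\times I$ block is invertible. Hence admissible substitutions make the remaining $x_l$ orthogonal to the $x_i$ with $i\in I$. In the graded case these substitutions keep the basis homogeneous.

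By induction, it remains to examine the summand indexed by $I$. It has type (P) or (Q) unless $I=\{i,j\}$ and $a_i\neq a_j$. In that case it has type (R) if $\psi$ is alternating. If $\psi$ is symmetric, we use $m_{ii},m_{jj}>m_{ij}$. By its Newton polygon, $\psi_{ii}+2c\psi_{ij}+c^2\psi_{jj}$ has a root $c\in K$ with $v(c)=v(\psi_{ii})-v(\psi_{ij})$. The admissible substitution $x_i\mapsto x_i+cx_j$ makes $x_i$ isotropic, and a second one makes $x_j$ isotropic.
\end{proof}

\subsection{Construction of lifting maps}
A triple of type (R) has the lifting map
\begin{equation}\label{eqn:R}
h(x)=x,\qquad h(py)=Ey.
\end{equation}
The other two types are lifted in pairs.

\begin{lem}\label{lem:block}
Let $\beta$ be a perfect symmetric or alternating form on a finite free $W$-module $U$. For $s\in\Z$, consider the triple
\[D=U\oplus U,\qquad L=pU\oplus U,\qquad \psi=p^s\beta\perp p^{s+1}\beta .\]
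Let $B\in u\End(U_\Sig)$ satisfy $B^*B=u^e$, where $B^*$ is the adjoint for $\beta$. Then
\[h(px,y)=(px+B^*y,\ y-Bx)\qquad(x,y\in U_\Sig)\]
defines a lifting map.
\end{lem}

\begin{proof}
Condition (a) is clear. We also have $BB^*=u^e$, so (b) follows from
\[\begin{pmatrix}p&B^*\\-B&1\end{pmatrix}\begin{pmatrix}1&-B^*\\B&p\end{pmatrix}=E.\]
Finally, (c) is the identity
\[\beta(px+B^*y,\,px'+B^*y')+p\beta(y-Bx,\,y'-Bx')=E\big(p\beta(x,x')+\beta(y,y')\big),\]
in which the mixed terms cancel.
\end{proof}

\begin{thm}\label{thm:tame}
Let a finite group $H$ of order prime to $p$ act on a polarised abelian variety over $k$. Assume that \eqref{eqn:star} holds, or that the polarisation is separable. Then the abelian variety lifts to $W[\sqrt{-p}]$ together with the action and the polarisation.
\end{thm}

\begin{proof}
Take $e=2$. By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:balanced}, it suffices to find a lifting map for a balanced triple. Decompose the triple as in Lemma~\ref{lem:normal}. In passing from $(D,\psi)$ to $(L,p^{-1}\psi)$, the level of a summand drops by one for type (P), rises by one for type (Q), and is unchanged for type (R).

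Let $P_s$ be the sum of the summands of type (P) on which $\psi$ has level $s+1$, and let $Q_s$ be the sum of those of type (Q) on which it has level $s$. The number of levels $\leqslant s$ changes by $\rank P_s-\rank Q_s$, so these two ranks are equal.

As $k$ is algebraically closed and $p$ is odd, perfect forms over $W$ of the same rank and kind (symmetric, alternating or graded) are isometric. Thus $Q_s\oplus P_s$ is a triple as in Lemma~\ref{lem:block}, and we take $B=u$. On the summands of type (R) we use \eqref{eqn:R}.
\end{proof}

\section{Obstructions to lifting}\label{sec:obstr}

In this section we show that (1) implies (3) in Theorem~\ref{thm:A}. We fix a supersingular elliptic curve $C$ over $\Fbar$.

\subsection{The Lie type}\label{subsec:Lie}

\begin{prop}\label{prop:Lie}
Let $H$ have order prime to $p$, and suppose that \eqref{eqn:star} fails. Then some abelian variety over $\Fbar$ with an action of $H$ does not lift.
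\end{prop}

\begin{proof}
Suppose first that $A$ is any abelian variety with $H$-action which lifts. The Hodge filtration and an invariant polarisation of the lift show that the Brauer character $\chi$ of $H^1(A,\cO_A)=D/VD$ satisfies
\begin{equation}\label{eqn:Hodge}
\chi+\ol\chi=\text{the character of }N.
\end{equation}

By Lemma~\ref{lem:characters}, there is an irreducible $\theta$ such that $\theta'=\vphi^{-1}\circ\theta$ is neither $\theta$ nor $\ol\theta$. Let $D'$ be the Dieudonn\'e module of $C\otimes\Z[H]$. Then $FD'=VD'$ and $D'/VD'\cong k[H]$. Let $D\subset D'$ be the preimage of a submodule of $k[H]$ with quotient $T_\theta/p$. It is the Dieudonn\'e module of an isogenous abelian variety $A$ with $H$-action.

Write $\rho$ for the regular character. Since $VD'/VD$ has character $\theta'$, we get $\chi=\rho-\theta+\theta'$. The character of $N$ is $2\rho$, so \eqref{eqn:Hodge} fails.
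\end{proof}

\subsection{Counting parameters}\label{subsec:count}
Let $Z$ be a representation of $G$ in characteristic $0$. Let $d(Z)$ be the maximum of $\dim(\Sym^2U)^G$, taken over the representations $U$ with $U\oplus U^*\cong Z$ over an algebraic closure. We have $2\dim(\Sym^2U)^G\leqslant\langle U,U^*\rangle+\dim U$ and $4\langle U,U^*\rangle\leqslant\langle Z,Z\rangle$. Hence
\begin{equation}\label{eqn:d}
d(Z)\leqslant\tfrac18\langle Z,Z\rangle+\tfrac14\dim Z .
\end{equation}

\begin{lem}\label{lem:count}
Let $A$ be an abelian variety over $k$ with an action of $G$, and suppose that it lifts.
\begin{enumerate}
\item We have $t(A)\leqslant d(N)$.
\item Suppose that $A$ is the geometric generic fibre of an abelian scheme over an integral variety $T$ over $\Fbar$ with $\dim T=t(A)$. Suppose that the $p$-divisible group of this abelian scheme is the product of a constant ordinary group and a group with supersingular fibres. Then $t(A)\leqslant d(N_{1/2})$, where $N_{1/2}$ is the part of $N$ of slope $1/2$.
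\end{enumerate}
\end{lem}

\begin{proof}
Choose an invariant polarisation on the lift, and a level structure of level $\geqslant3$ prime to $p$. Consider abelian schemes with these structures and a $G$-action preserving the polarisation, with the same dimension, degree and $\ell$-adic character as $A$. They are classified by a scheme $\cM$ of finite type over $W(\Fbar)$. Let $\cM^\fl$ be the schematic closure of its generic fibre. The point defined by $A$ lies in $\cM^\fl$.

The tangent space of the generic fibre at a geometric point $A'$ is $(\Sym^2\Lie A')^G$. So both fibres of $\cM^\fl$ have dimension at most $d(N)$, which proves (1).

For (2), after shrinking $T$ and passing to a finite cover, we obtain a quasi-finite morphism $T\to\cM^\fl$. Let $S'$ be the completed local ring of $T$ at a closed point, and let $S$ be that of $\cM^\fl$ at its image. Let $X$ be the supersingular factor of the $p$-divisible group at this point. Let $R$ be the universal deformation ring of $X$ with its polarisation and $G$-action.

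Over $\Spf S$, the connected part of the $p$-divisible group modulo its multiplicative part is a deformation of $X$. This gives maps $R\to S\to S'$, and the first factors through $R^\fl=R/(p\text{-power torsion})$. Over $S'/\mathfrak m_RS'$ both factors of the $p$-divisible group are constant, so the abelian scheme is constant by the Serre--Tate theorem. By quasi-finiteness, $S'/\mathfrak m_RS'$ is artinian. Therefore
\[\dim T\leqslant\dim R^\fl/p=\dim R[1/p].\]

The period morphism from the rigid generic fibre of the deformation space of $X$ to the Grassmannian is \'etale \cite[Proposition~5.17]{RZ96}. It sends the rigid generic fibre of $\Spf R$ into the variety of $G$-stable Lagrangian subspaces. The tangent spaces of that variety have dimension at most $d(N_{1/2})$, so $\dim R[1/p]\leqslant d(N_{1/2})$.
\end{proof}

\subsection{Superspecial groups with many subgroups}
The following lemma is where congruences between representations enter.

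\begin{lem}\label{lem:superspecial}
Let $Z_0$ be a non-trivial irreducible $\Q_p$-representation of $G$ whose reduction modulo $p$ has a trivial composition factor. Then there is a supersingular Dieudonn\'e module $D$ over $\Fbar$ with $G$-action such that
\begin{enumerate}
\item $FD=VD$, and $D[1/p]$ is a sum of two copies of $Z_0\otimes K$;
\item $D/FD$ has the trivial representation as a quotient;
\item $\dim\End_G(D/FD)\geqslant2\langle Z_0,Z_0\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta$ be the division algebra $\End_G(Z_0)$, with maximal order $\cO_\Delta$ and uniformiser $\Pi$. Write $p\cO_\Delta=\Pi^n\cO_\Delta$ and $f=\dim_{\F_p}\cO_\Delta/\Pi$, so that $\langle Z_0,Z_0\rangle=nf$.

A simple $\cO_\Delta[G]$-module of finite length over $\Z_p$ is isotypic as a $G$-module. So a composition series provides $\cO_\Delta[G]$-lattices $\Pi\Lambda\subseteq\Lambda_1\subset\Lambda$ in $Z_0$ such that $\Lambda/\Lambda_1$ is simple with trivial $G$-action. Put
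\[\Lambda'=\Pi^{j}\Lambda\ \text{ if }n=2j,\qquad \Lambda'=\Pi^j\Lambda_1\ \text{ if }n=2j+1 .\]
Then $p\Lambda\subseteq\Lambda'\subseteq\Lambda_1$. Let $D=(\Lambda\oplus\Lambda')\otimes W$ with $F(x,y)=(\vphi y,p\vphi x)$. We have
\[FD=VD,\qquad D/FD=(\Lambda/\Lambda'\oplus\Lambda'/p\Lambda)\otimes k,\]
which gives (1) and (2).

If $n=2j$, then both summands are isomorphic to $\Lambda/\Pi^j\Lambda$. So the ring $M_2(\cO_\Delta/\Pi^j)$, of dimension $2nf$, acts faithfully on their sum.

Suppose $n=2j+1$. We claim that $\Lambda_1\ne\Pi\Lambda$. Otherwise $Z_0$ has dimension $1$ over $\Delta$, and $G$ acts through a non-trivial finite group of principal units of $\Delta^{\mathrm{op}}$. Then $\Delta$ contains a primitive $p$th root of unity, so $p-1$ divides $n$, a contradiction.

The two summands are now $M=\Lambda/\Pi^j\Lambda_1$ and $M'\cong\Lambda_1/\Pi^{j+1}\Lambda$. Multiplication gives injections
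\begin{align*}
\cO_\Delta/\Pi^{j+1}&\hookrightarrow\End_G(M),&\cO_\Delta/\Pi^{j}&\hookrightarrow\Hom_G(M',M),\\
\cO_\Delta/\Pi^{j+1}&\hookrightarrow\End_G(M'),&\Pi\cO_\Delta/\Pi^{j+1}\cO_\Delta&\hookrightarrow\Hom_G(M,M'),
\end{align*}
where the claim is used for $\End_G(M')$. The dimensions add up to $(4j+2)f=2nf$.
\end{proof}

\subsection{Groups of order divisible by $p$}

\begin{thm}\label{thm:wild}
Suppose that $p$ divides $|G|$. Then, for some $k$, there is an abelian variety over $k$ with an action of $G$ which does not lift.
\end{thm}

\begin{proof}
The projective cover of $\F_p$ over $\Z_p[G]$ has rank divisible by $p$, and its generic fibre contains the trivial representation exactly once. Any other irreducible constituent $Z_0$ satisfies the hypothesis of Lemma~\ref{lem:superspecial}, and so does $Z_0^*$.

We first realise these representations in an abelian variety. Let $Z$ be the irreducible $\Q$-representation with $Z_0\subseteq Z\otimes\Q_p$. Let $\KK^+$ be the maximal totally real subfield of the centre of $\End_G(Z)$, and let $\mathfrak p$ be the prime of $\KK^+$ determined by $Z_0$. Then $Z_{\mathfrak p}=Z\otimes_{\KK^+}\KK^+_{\mathfrak p}$ is self-dual, and is a sum of copies of $Z_0$ and $Z_0^*$. Let $Y$ be the corresponding product of the $p$-divisible groups given by Lemma~\ref{lem:superspecial}, using the same group for isomorphic summands.

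Choose a totally imaginary quadratic extension of $\KK^+$ in which $\mathfrak p$ is inert and the other primes above $p$ split. Choose a CM type which, for each split prime, contains all the embeddings inducing one of the two primes above it. Let $A_1$ be the reduction to $\Fbar$ of an abelian variety of this type. By the Shimura--Taniyama formula \cite{Tat71}, the slope at a prime is the proportion of the embeddings inducing it which lie in the CM type. So the $\mathfrak p$-part of $A_1[p^\infty]$ is supersingular and the rest is ordinary.

A supersingular isocrystal with $G$-action is determined by its character, since it amounts to a module over the tensor product of $\Q_p[G]$ with a quaternion algebra. Hence the isogeny class $A_1\otimes_{\KK^+}Z$ contains an abelian variety $A_2$ with $G$-action whose $p$-divisible group is the product of $Y$ and an ordinary group.

Put $A_3=A_2^2\times C$, with trivial action on $C$, and $Z'=Z_{\mathfrak p}^2\oplus\Q_p$. Let $\mathfrak g$ be the Lie algebra of $Y^2\times C[p^\infty]$. Parts (2) and (3) of Lemma~\ref{lem:superspecial} give
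\begin{equation}\label{eqn:excess}
\dim\End_G(\mathfrak g)\geqslant8\langle Z_{\mathfrak p},Z_{\mathfrak p}\rangle+2+1=2\langle Z',Z'\rangle+1 .
\end{equation}
By part (1), the kernel of Frobenius on $Y^2\times C[p^\infty]$ is $\alpha_p\otimes\mathfrak g$.

Fix $r>\dim Z'$, and let $T$ be the affine space $\Hom_G(\mathfrak g^r,\mathfrak g^r)$. The universal graph in $\mathfrak g^{2r}$ defines a $G$-stable finite flat subgroup of $A_3^{2r}\times T$. Let $A$ be the geometric generic fibre of the quotient. If $A$ is defined over an algebraically closed subfield, then so are the isogeny $A_3^{2r}\to A$ and its kernel. Therefore, by \eqref{eqn:excess},
\[t(A)=\dim T\geqslant2r^2\langle Z',Z'\rangle+r^2 .\]
On the other hand, $N_{1/2}$ is a sum of $4r$ copies of $Z'\otimes K$, so \eqref{eqn:d} gives
\[d(N_{1/2})\leqslant2r^2\langle Z',Z'\rangle+r\dim Z'<t(A).\]
By Lemma~\ref{lem:count}(2), $A$ does not lift. This also completes the proof of Theorem~\ref{thm:A}.
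\end{proof}

\section{Separable polarisations: automorphisms of order $p$}\label{sec:orderp}

\subsection{Statement and first reductions}

\begin{thm}\label{thm:orderp}
Let $G=\Z/p\times H$, where $H$ is abelian and $p\equiv\pm1$ modulo its exponent. Put $e=2(p-1)$. Then every separably polarised abelian variety over $k$ with an action of $G$ lifts to $\cO$ together with the action and the polarisation.
\end{thm}

By Proposition~\ref{prop:criterion} and \S\ref{subsec:isotypic}, we need a $\Z/p$-equivariant lifting map for each $D_{[\theta]}$, where $\theta$ is a character of $H$. We fix one such triple and denote it by $(D,L,\psi)$. It is alternating and possibly graded, and $D=D^\vee$ and $L=L^\sharp$. By Lemma~\ref{lem:characters}, $V$ maps $D$ onto $L$.

Write $N=N_0\perp N_1$, where $N_0$ is the space of $\Z/p$-invariants, and put $D_i=D\cap N_i$ and $L_i=L\cap N_i$. Since $D$ and $L$ are self-dual, the projections give isomorphisms
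\[\ol D:=D/(D_0\oplus D_1)\cong D_i^\vee/D_i,\qquad \ol L:=L/(L_0\oplus L_1)\cong L_i^\sharp/L_i\qquad(i=0,1).\]
These modules are killed by $p$, and $\Z/p$ acts trivially on them. Using $V$ we see that $\dim\ol D=\dim\ol L$. The forms $p\psi$ on $D_i^\vee$ and $\psi$ on $L_i^\sharp$ make $\ol D$ and $\ol L$ symplectic spaces over $k$. Changing $i$ changes the sign of both forms. Let $\iota:\ol L\to\ol D$ be induced by the inclusion $L\subseteq D$.

By \eqref{eqn:dual}, a lifting map $h_i$ for $(D_i,L_i,\psi)$ induces a map
\[\ol h_i:\ol L\otimes k[[u]]\longrightarrow\ol D\otimes k[[u]].\]
It reduces to $\iota$ modulo $u$, and it is a symplectic similitude with multiplier $u^e$. We call such a similitude \emph{monomial} if, for some symplectic bases $(a_l,a_l')$ of $\ol L$ and $(b_l,b_l')$ of $\ol D$, it has the form
\begin{equation}\label{eqn:monomial}
a_l\mapsto u^{j_l}b_l,\qquad a_l'\mapsto u^{e-j_l}b_l',\qquad 0\leqslant j_l\leqslant e .
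\end{equation}
We will construct $h_1$ first, and then choose $h_0$ with $\ol h_0=\ol h_1$.

\subsection{The cyclotomic part}

\begin{prop}\label{prop:cyclotomic}
The triple $(D_1,L_1,\psi)$ has a $\Z/p$-equivariant lifting map $h_1$ such that $\ol h_1$ is monomial.
\end{prop}

\begin{proof}
The group ring acts on $N_1$ through $W[\zeta_p]=W[\pi]$, where $\pi^{p-1}=-p$. The adjoint involution sends $\pi$ to $-\pi$. Write $\psi=\Tr(\pi^{2-p}\eta)$ with $\eta$ a hermitian form over $K(\pi)$. Since $\pi^{p-2}$ generates the different, $\psi$ and $\eta$ define the same dual lattices. We have
\[D_1\subseteq D_1^\vee\subseteq\pi^{-1}D_1,\qquad L_1\subseteq L_1^\sharp\subseteq\pi^{-1}L_1,\]
so $D_1$ and $\pi^{(1-p)/2}L_1$ each generate a self-dual lattice chain.

Any two self-dual lattice chains in a hermitian space are split by a common Witt decomposition, as any two facets of the building lie in an apartment \cite[\S2]{BT87}. Here the anisotropic part has dimension at most $1$, because the norm from $K(\pi)$ to $K(\pi^2)$ is surjective. In the graded case we use instead that any two lattice chains in $N_1^+$ are split by a common basis \cite[\S1]{BT84}, and take the dual basis of $N_1^-$. In either case, our triple is an orthogonal sum of hyperbolic planes and at most one line over $W[\pi]$.

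Following the idea of the splitting models of \cite{PR05}, we factor $E$ over $W[\pi]$. For a subset $I\subseteq\mu_{p-1}$ put
\[\eps_I=\prod_{\omega\in I}(\pi-\omega u^2).\]
Then $\eps_I\equiv\pi^{|I|}$ modulo $u^2$, and $\eps_{\mu_{p-1}}=-E$. The conjugate of $\eps_I$ is $(-1)^{|I|}\eps_{-I}$. Modulo $\pi$, each $\eps_I$ is a non-zero constant times a power of $u$.

Consider first the line, with $D_1$ generated there by $x$. The value $\eta(x,x)$ has even $\pi$-adic valuation. So the line contributes to neither $\ol D$ nor $\ol L$, and $L_1$ is generated there by $y=\pi^{(p-1)/2}x$. We put $h_1(y)=\eps_Ix$, where $I$ represents $\mu_{p-1}/\{\pm1\}$. Conditions (a)--(c) follow from the properties of $\eps_I$.

On a plane, $D_1$ has an isotropic basis $x,x'$, and $L_1$ has the basis $y=\pi^cx$, $y'=\pi^{c'}x'$ with $0\leqslant c,c'\leqslant p-1$. In the graded case we take $x\in N^+$. Let $s$ and $s'$ be the $\pi$-adic valuations of $\eta(x,x')$ and $p^{-1}\eta(y,y')$. Then
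\[s,s'\in\{0,1\},\qquad s'-s=c+c'-(p-1).\]
The plane contributes $2s$ to $\dim\ol D$ and $2s'$ to $\dim\ol L$. So there are equally many planes with $(s,s')=(0,1)$ and with $(s,s')=(1,0)$, and we match them in pairs.

On a sum of planes, it suffices to define a $W[\pi]$-linear $h_1$ on the span of the vectors $x$, such that (a), (b) and \eqref{eqn:dual} hold on that span. Indeed, (c) then determines $h_1$ on the span of the vectors $x'$, and (a) and (b) hold there by duality.

If $s=s'$, we put $h_1(y)=\eps_Ix$ with $|I|=c$.

Now take a matched pair, where $(x_1,y_1,c_1)$ belongs to the plane of type $(0,1)$ and $(x_2,y_2,c_2)$ to the plane of type $(1,0)$. Then $c_1\geqslant1$ and $c_2\leqslant p-2$. Put $m=\min(c_1-1,c_2)$. Since $c_1+c_2-m=\max(c_1,c_2+1)\leqslant p-1$, there are disjoint subsets $I,J\subseteq\mu_{p-1}$ with $|I|=m$ and $|J|=c_1+c_2-2m\geqslant1$. The element $\gamma=(\pi^{|J|}-\eps_J)/u$ is divisible by $u$.

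On the span of $x_1,x_2$, the lattices $L_1$ and $D_1$ have bases $(y_1,y_2)$ and $(x_1,x_2)$, while $L_1^\sharp$ and $D_1^\vee$ have bases $(\pi^{-1}y_1,y_2)$ and $(x_1,\pi^{-1}x_2)$. Let $h_1$ be the map whose matrices in these two pairs of bases are respectively
\[\eps_I\begin{pmatrix}\pi^{c_1-m}&u\\ \gamma&\pi^{c_2-m}\end{pmatrix}\qquad\text{and}\qquad\eps_I\begin{pmatrix}\pi^{c_1-1-m}&u\\ \gamma&\pi^{c_2+1-m}\end{pmatrix}.\]
It is the identity modulo $u$. Each matrix is $\eps_I$ times an integral matrix of determinant $\eps_J$, and $\eps_I\eps_J$ divides $E$. This gives (b) and \eqref{eqn:dual}.

Finally, $\ol h_1$ sends $\pi^{-1}y$ to $\eps_I\pi^{-1}x$ on a plane with $s=s'=1$, and it sends $\pi^{-1}y_1$ to $\eps_I\gamma\,\pi^{-1}x_2$ on a matched pair. Modulo $\pi$, both coefficients are non-zero constants times powers of $u$. As $\ol h_1$ is a similitude which respects the two isotropic halves of each summand, it is monomial.
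\end{proof}

\subsection{The invariant part}

\begin{prop}\label{prop:invariant}
Every monomial similitude which reduces to $\iota$ is equal to $\ol h_0$ for some lifting map $h_0$ of $(D_0,L_0,\psi)$.
\end{prop}

\begin{proof}
Write the similitude as in \eqref{eqn:monomial}. Suppose that some $j_l$ is $0$ or $e$. After exchanging the two vectors of the $l$th pairs, with a sign, we may assume $j_l=0$. Lift $a_l$ to $x\in L_0^\sharp$ and $b_l'$ to $y\in D_0^\vee$. Then $x$ also lifts $b_l=\iota(a_l)$. Multiplication by $p$ induces the adjoint $\ol D\to\ol L$ of $\iota$, so $py\in L_0^\sharp$ lifts $a_l'$.

Now $p\psi$ is integral on $D_0^\vee$ and perfect on $Wx\oplus Wy$, while $\psi$ is integral on $L_0^\sharp$ and perfect on $Wx\oplus Wpy$. So the span of $x$ and $y$ is an orthogonal summand of the triple, of type (R). On it, the lifting map \eqref{eqn:R} induces $a_l\mapsto b_l$ and $a_l'\mapsto u^eb_l'$, as required. Passing to the orthogonal complement and repeating, we may assume that $0<j_l<e$ for all $l$, so that $\iota=0$.

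Apply Lemma~\ref{lem:normal}. All levels of $(D_0,\psi)$ and of $(L_0,p^{-1}\psi)$ are $0$ or $1$. Since $\iota=0$, the summands of type (R) have level $0$, and we use \eqref{eqn:R} on them. The summands of type (Q) have level $0$ and account for $\ol L$. Those of type (P) have level $1$ and account for $\ol D$. As $\dim\ol L=\dim\ol D$, together they form a triple as in Lemma~\ref{lem:block} with $s=0$.

For that triple, $L^\sharp=U\oplus U$ and $D^\vee=U\oplus p^{-1}U$. So both $\ol L$ and $\ol D$ are identified with $(U/pU,\beta)$, and the lifting map attached to $B$ induces $-B$ modulo $p$. Lift $(a_l,a_l')$ and $(b_l,b_l')$ to symplectic bases of $U$, and define $-B$ by the formula \eqref{eqn:monomial}. Then $B$ is divisible by $u$ and $B^*B=u^e$, so Lemma~\ref{lem:block} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orderp}]
Choose $h_1$ by Proposition~\ref{prop:cyclotomic}, and then $h_0$ with $\ol h_0=\ol h_1$ by Proposition~\ref{prop:invariant}. The map $h=h_0\oplus h_1$ is $\Z/p$-equivariant and satisfies (a) and (c).

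The lattice $L$ consists of the pairs in $L_0^\sharp\oplus L_1^\sharp$ whose two images in $\ol L$ agree, and similarly for $D$. Hence $h(L_\Sig)\subseteq D_\Sig$. Dualising gives $ED_\Sig\subseteq h(L_\Sig)$, so $h$ is a lifting map.
\end{proof}

\section{Separable polarisations: counterexamples}\label{sec:counter}

Let $G$ be abelian. In each remaining case of Theorem~\ref{thm:B} we construct, over some field, a separably polarised $A$ with $G$-action such that $t(A)>d(N)$. By the proof of Lemma~\ref{lem:count}(1), its moduli point lies outside the closed subscheme $\cM^\fl$. So some $\Fbar$-point of $\cM$ also lies outside $\cM^\fl$, and this gives a counterexample over every $k$.

\subsection{Order divisible by $p^2$}

\begin{prop}\label{prop:p2}
If $p^2$ divides $|G|$, then there is a principally polarised abelian variety $A$ with an action of $G$ such that $t(A)>d(N)$.
\end{prop}

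\begin{proof}
Choose two non-trivial characters $\chi_1,\chi_2$ of $G$ of $p$-power order which are not Galois conjugate. Let $\KK_i=\Q(\zeta_i)$ be the field of values of $\chi_i$, where $\zeta_i$ generates the image of $\chi_i$. Put $2n_i=[\KK_i:\Q]$ and $\pi_i=\zeta_i-\zeta_i^{-1}$.

Choose $\xi$ in the maximal real subfield of $\KK_i$ which is positive at exactly one real place. The hermitian form $\eta=\mathrm{diag}(1,1,\xi,\xi)$ has signature $(4,0)$ at that place and $(2,2)$ at the others. Its determinant is a norm, so it is split at every finite place. As $\KK_i$ is unramified away from $p$, there is a lattice $\Lambda$ with $\Lambda^\vee=\pi_i^{-1}\Lambda$. The different of $\KK_i$ is generated by an odd power $\delta$ of $\pi_i$, so $\Tr(\delta^{-1}\eta)$ is an alternating form with the same dual lattice.

These data define a complex family of dimension $4(n_i-1)$ of polarised abelian varieties $A_i$ with $\Z[\zeta_i]$-action. The kernel of the polarisation is $A_i[\pi_i]$, of order $p^4$. The family contains CM points, which have potentially good reduction. So its closure in the integral moduli scheme has a non-empty special fibre, of dimension $4(n_i-1)$.

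Because of the definite place, some eigenspace of $\zeta_i$ on $\Lie A_i$ has dimension $4$. Hence, on the special fibre, $A_i[\pi_i]$ has a Lie algebra of dimension $4$ and is killed by Frobenius. Being self-dual, it is isomorphic to $\alpha_p^4$. Its commutator pairing corresponds to a symplectic form on its Lie algebra.

Let $A_1,A_2$ be independent geometric generic points of the two special fibres. They are defined over an algebraically closed field $k_0$ of transcendence degree $4(n_1+n_2)-8$. The anti-isometries $A_1[\pi_1]\to A_2[\pi_2]$ form a torsor under $\mathrm{Sp}_4$, of dimension $10$. Let $A$ be the quotient of $A_1\times A_2$ by the graph of a generic one. The graph is maximal isotropic, so $A$ is principally polarised \cite[\S23]{Mum70}. Let $G$ act on $A_i$ through $\chi_i$. It acts trivially on $A_i[\pi_i]$, so it acts on $A$, preserving the polarisation.

If $A$ is defined over an algebraically closed subfield, then so are its abelian subvarieties $A_i$ and the kernel of $A_1\times A_2\to A$. Thus $t(A)=4(n_1+n_2)+2$. On the other hand, $N$ consists of $n_1+n_2$ pairs of conjugate characters, each character having multiplicity $4$. Hence $d(N)=4(n_1+n_2)$.
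\end{proof}

\subsection{Order exactly divisible by $p$}

\begin{prop}\label{prop:pm}
Let $G=\Z/p\times H$, where the exponent $m$ of $H$ is prime to $p$ and $p\not\equiv\pm1\pmod m$. Then there is a separably polarised abelian variety $A$ with an action of $G$ such that $t(A)>d(N)$.
\end{prop}

\begin{proof}
Choose surjections of $G$ onto $\mu_m$ and $\mu_{pm}$ which agree on $H$. Put $\KK_0=\Q(\zeta_m)$ and $\KK_1=\Q(\zeta_{pm})$. The decomposition group at $p$ is non-trivial for both fields, so each has a CM type which is not stable under it. Let $A_i$ be the reduction to $\Fbar$ of an abelian variety of this type with multiplication by the full ring of integers. By the Shimura--Taniyama formula, $A_i$ is not ordinary.

The imaginary element $\zeta_m-\zeta_m^{-1}$ is a unit at $p$. So, by weak approximation, there is an imaginary element of $\KK_i$ with prescribed signs which generates the inverse different at $p$. This gives $A_i$ a separable $G$-invariant polarisation.

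Let $D=D_0\oplus D_1$ be the Dieudonn\'e module of $A_0\times A_1$. As $A_i$ is not ordinary, $(F^{-1}D_i\cap V^{-1}D_i)/D_i$ is non-zero. Choose an $H$-eigenvector $x_i\in F^{-1}D_i\cap V^{-1}D_i$ whose class is non-zero and fixed by $\Z/p$. The two eigencharacters are Galois conjugate. After composing the action on $A_1$ with a power map on $H$, we may assume that they are the same character $\tau$, of order $m$.

Extend scalars to the algebraic closure of $\F_p(z)$, and put
\[x=x_0+[z]x_1,\qquad D'=Wx+\{y\in D:\psi(x,y)\in W\}.\]
This lattice is self-dual and $G$-stable. Indeed, $\psi(x,gx)=0$ for all $g\in G$, since $\tau\ne\ol\tau$. The second summand is stable under $F$ and $V$, because these are adjoint and $Fx,Vx\in D$. Moreover $\psi(x,Fx)=\psi(x,Vx)=0$, because $p\not\equiv-1\pmod m$. So $D'$ is the Dieudonn\'e module of a separably polarised abelian variety $A$ with $G$-action, equipped with a quasi-isogeny to $A_0\times A_1$.

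Since $D+D'$ determines $z$, the variety $A$ is not defined over $\Fbar$, i.e., $t(A)=1$. But $N$ is a sum of distinct characters, so $d(N)=0$. This completes the proof of Theorem~\ref{thm:B}.
\end{proof}

\end{document}
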